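\documentclass[envcountsect,envcountsame,runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\nodes}{\{0,1\}^\star}

\begin{document}

\title{Tree Automatic Homogeneous Structures Do Not Have the Independence Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tree Automatic Homogeneous Structures}
\institute{}
\maketitle

\begin{abstract}
Some Fra\"iss\'e limits, like the ordering of the rationals, can be presented by finite automata. Others, like the random graph, cannot. We prove a general theorem behind these examples: no tree automatic structure which is homogeneous in a finite relational signature has the independence property. This remains true if the automata receive arbitrary advice. Consequently, a homogeneous structure without the strict order property is tree automatic iff it is word automatic iff it is stable. We also determine all tree automatic homogeneous directed graphs. Finally, we show that the generic permutation is not tree automatic, and that some homogeneous structure is tree automatic but not word automatic.
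\end{abstract}

\section{Introduction}

A structure is \emph{word automatic} or \emph{tree automatic} if its elements can be named by finite words or finite trees so that synchronous finite automata recognise its domain and its relations \cite{KN95,Blu99}. A basic aim of the subject is to describe the automatic members of a class of structures in algebraic or model theoretic terms. Khoussainov, Nies, Rubin, and Stephan \cite{KNRS07} pursued this aim for Boolean algebras, integral domains, and \emph{Fra\"iss\'e limits}. The latter are the countable \emph{homogeneous} structures, in which every isomorphism between finite substructures extends to an automorphism. Throughout this paper, signatures are finite and relational.

For Fra\"iss\'e limits, the results concern particular examples. The ordering $(\Rat;<)$ is word automatic, also with dense colours. The random graph, the random partial order, and the random $K_n$-free graphs are not \cite{KNRS07}. Delhomm\'e \cite{Del04} found criteria for both kinds of automaticity and proved that the random graph is not even tree automatic. Colcombet and L\"oding \cite{CL07} extended the latter result to finite sets interpretations in arbitrary labelled binary trees, which amounts to giving the automata \emph{advice}. These arguments use specific extension properties of the structures in question. An arbitrary homogeneous structure need not share them, and no classification of homogeneous structures is available to go through case by case.

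A second open issue is how much is gained by using trees instead of words. Huschenbett \cite{Hus12} settled it for scattered linear orderings: a tree automatic one is word automatic exactly if its trees are \emph{slim}, that is, have boundedly many nodes per level. He pointed out that this test fails for $(\Rat;<)$ and proposed to investigate other classes of structures.

We address both issues for homogeneous structures. The obstruction to automaticity turns out to be one of Shelah's dividing lines. A structure has the \emph{independence property} if some definable family of sets has infinite Vapnik--Chervonenkis dimension.

\begin{theorem}
\label{thm:main}
Let $\struct A$ be homogeneous in a finite relational signature. If $\struct A$ is tree automatic, even with advice, then $\struct A$ does not have the independence property.
\end{theorem}

\noindent This covers all the negative examples above and makes no assumption on the arities or on the kind of amalgamation. By the Sauer--Shelah lemma (cf.~\cite{Sim15}), it implies that a tree automatic Fra\"iss\'e limit has only polynomially many $1$-types over an $n$-element set, and hence only $n^{O(n)}$ substructures of size $n$ up to isomorphism. Homogeneity cannot be weakened to $\omega$-categoricity, as the countable atomless Boolean algebra is tree automatic and has the independence property.

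For two large classes, Theorem~\ref{thm:main} leads to a complete characterisation. The first of them contains all homogeneous structures with a simple theory.

\begin{theorem}
\label{thm:classes}
\begin{enumerate}[(1)]
\item A homogeneous structure without the strict order property is tree automatic iff it is word automatic iff it is stable.
\item A homogeneous directed graph is tree automatic iff it is word automatic iff it does not have the independence property.
\end{enumerate}
\end{theorem}

\noindent For arbitrary homogeneous structures, both equivalences in (2) fail. The generic permutation lacks the independence property but is not tree automatic (Corollary~\ref{cor:permutation}), and a certain ultrametric space is tree automatic but not word automatic (Theorem~\ref{thm:ultrametric}).

Theorem~\ref{thm:main} is obtained in three steps, which revolve around a configuration called a \emph{cube}. First, homogeneity bounds the dimension of cubes (Theorem~\ref{thm:no_cubes}). Second, this bound allows us to rebuild any indiscernible sequence so that its members separate along boundedly many branches (Theorem~\ref{thm:comb}). This is our substitute for a slim domain. Third, a shattered sequence of this form yields cubes of every dimension (Theorem~\ref{thm:cubes}).

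\section{Background}

We fix notation and collect the facts needed about homogeneous structures (cf.~\cite{Hod93,Mac11}) and automatic structures (cf.~\cite{BGR11,Rub08}). We write $[m,n]$ for $\{m,\dotsc,n\}$.

\paragraph{Logic.}

All structures are countable, and \emph{definable} means first-order definable without parameters. The \emph{type} of a tuple is the set of atomic formulae, including equalities, which it satisfies. In a homogeneous structure, tuples of the same type are mapped to each other by automorphisms, and every definable relation is definable without quantifiers.

A relation $R\subseteq X\times Y$ \emph{shatters} $x_1,\dotsc,x_n\in X$ if for each $S\subseteq[1,n]$ there is a $y\in Y$ with $S=\{i\mid (x_i,y)\in R\}$. A structure with domain $A$ has the \emph{independence property} if some definable $R\subseteq A^p\times A^q$ shatters sequences of every finite length.

\paragraph{Trees.}

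\emph{Nodes} are the elements of $\nodes$. The \emph{depth} of a node $v$ is its length, and its \emph{cone} is the set $v\nodes$. Let $\Sigma$ be a finite alphabet containing a \emph{blank} symbol $\Box$. A \emph{labelling} is a map $t\colon\nodes\to\Sigma$ which is blank at all but finitely many nodes. Finite labelled binary trees become labellings by padding them with blanks. An $n$-tuple of labellings is regarded as one labelling over $\Sigma^n$ with blank $(\Box,\dotsc,\Box)$.

\paragraph{Automata with Advice.}

An \emph{automaton} $\aut A=(Q,\bot,(\delta_v)_{v\in\nodes},F)$ has a finite set $Q$ of states, a state $\bot\in Q$, a set $F\subseteq Q$, and for each node $v$ a transition function $\delta_v\colon\Sigma\times Q\times Q\to Q$ with $\delta_v(\Box,\bot,\bot)=\bot$. On a labelling $t$, the state at $v$ is $\bot$ if $t$ is blank on the cone of $v$. In general, it is $\delta_v(t(v),q_0,q_1)$, where $q_0,q_1$ are the states at $v0,v1$. The automaton accepts if the state at the root lies in $F$, and the set of accepted labellings is called \emph{recognisable}.

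A structure is \emph{tree automatic with advice} if it is isomorphic to a structure whose domain and relations are recognisable. We always identify it with such a copy. The advice is the dependence of $\delta_v$ on $v$, which is arbitrary. Without this dependence we obtain the \emph{tree automatic} structures. If, in addition, all elements are blank outside $0^\star$, we obtain the \emph{word automatic} ones. Equality is recognisable, and the product construction gives closure under Boolean operations. So if a homogeneous structure is tree automatic with advice, all its definable relations are recognisable.

\paragraph{Regions.}

A \emph{region of width $b$} is a union of at most $b$ cones. Its \emph{roots} are its minimal nodes in the prefix order. For such a region $U$, let $\aut A_U(t)\in Q^b$ be the list of states of $\aut A$ on $t$ at the roots of $U$, ordered from left to right and padded with $\bot$.

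Let $U\supseteq V$ be regions of width $b$. The restriction of $t$ to $U\setminus V$ \emph{induces} a map $Q^b\to Q^b$: place the given states at the roots of $V$, apply the transitions in $U\setminus V$, and read off the states at the roots of $U$. This map sends $\aut A_V(t)$ to $\aut A_U(t)$. Likewise, the restriction of $t$ to the complement of $V$ determines its \emph{accepting set}, which consists of the vectors in $Q^b$ that lead to acceptance when placed at the roots of $V$.

\medskip
\noindent\emph{In Sections~\ref{sec:no_cubes} and~\ref{sec:comb} we fix a homogeneous structure $\struct A$ with domain $A$ which is tree automatic with advice, and an upper bound $k\geq2$ on the arities of its relations.} For $m\geq k$, the type of a sequence of $m$ tuples is determined by the types of its subsequences of length $k$.

\section{Homogeneous Structures Contain No Large Cubes}
\label{sec:no_cubes}

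A cube stores $n$ bits in consecutive parts of a tree such that a given relation can read each of them.

\begin{definition}
Let $X$ and $Y$ be sets of labellings and $R\subseteq X\times Y$. A \emph{cube} for $R$ of \emph{dimension} $n$ and \emph{width} $b$ consists of regions $U_0\supseteq\dotsb\supseteq U_n$ of width $b$, elements $y_u\in Y$ for $u\in\{0,1\}^n$, and $x_1,\dotsc,x_n\in X$ such that
\begin{enumerate}[(1)]
\item all $y_u$ coincide on $U_n$ and outside $U_0$,
\item the restriction of $y_u$ to $U_{j-1}\setminus U_j$ depends only on $u_j$, for each $j\in[1,n]$,
\item $(x_j,y_u)\in R$ iff $u_j=1$, for all $j$ and $u$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:no_cubes}
For every definable $R\subseteq A^p\times A^q$ and every $b\geq1$, the cubes for $R$ of width $b$ have bounded dimension.
\end{theorem}

\noindent We will find two sequences in a cube which look alike on any $k$ of their members, although one carries far less information than the other. They come from the following lemma. We view a word over $\{0,1\}^m$ as a matrix with $m$ rows whose columns are the letters. For $I\subseteq[1,m]$, the map $\pi_I$ keeps the rows in $I$. The zero column is denoted by $\mathbf 0$.

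\begin{lemma}
\label{lemma:matrices}
Let $\mu$ be a morphism from $(\{0,1\}^k)^\star$ to a finite monoid. There is a constant $C$ such that for every $m\geq k$ there are words $\alpha,\beta$ over $\{0,1\}^m$ of equal length with the following properties:
\begin{enumerate}[(1)]
\item every letter of $\{0,1\}^m$ occurs in $\alpha$,
\item all non-zero letters of $\beta$ occur at positions at most $C\log m$,
\item $\mu(\pi_I(\alpha))=\mu(\pi_I(\beta))$ for all $I\subseteq[1,m]$ with $|I|=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the image of $\mu$. Choose $r\geq1$ such that $s^r$ is idempotent for all $s\in S$, and a non-empty word $z$ with $\mu(z)$ in the minimal ideal of $S$. If $e$ is an idempotent in this ideal, then $eSe$ is a group with identity $e$ (cf.~\cite{Pin86}). Hence $(ese)^r=e$ for all $s\in S$.

We use the standard random construction of covering arrays (cf.~\cite{KS73}). Let $w$ be a uniformly random word over $\{0,1\}^m$ of length $d|z|$. The probability that $\pi_I(w)$ avoids the factor $z$ for some $k$-element set $I$ is at most $m^k(1-2^{-k|z|})^d$. So there is a word $w$ of length $O(\log m)$ such that $z$ occurs in every $\pi_I(w)$.

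Let $g=w^r$, let $a$ be a word containing every letter, and put
\begin{equation*}
	\alpha=(gag)^r\,\mathbf 0^r\qquad\text{and}\qquad\beta=g\,\mathbf 0^{|\alpha|-|g|}\,.
\end{equation*}
Then (1) and (2) hold. For each $I$, the element $e=\mu(\pi_I(g))$ is an idempotent in the minimal ideal. Since $|\alpha|-|g|$ is a positive multiple of $r$, both sides of (3) equal $e\cdot\mu(\mathbf 0)^r$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:no_cubes}]
Suppose that the dimensions are unbounded. Let $\aut A$ be an automaton whose state at the root determines the type of any $k$-tuple of members of $A^q$. A product of automata for the atomic formulae will do. Let $Q$ be its set of states and $M$ the monoid of all maps $Q^b\to Q^b$.

Consider a cube of dimension $n$. For every $j\in[1,n]$ there is a map $\mu_j\colon\{0,1\}^k\to M$ such that each tuple $\bar y=(y_{u^1},\dotsc,y_{u^k})$ satisfies
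\begin{equation}
\label{eq:uniform}
	\aut A_{U_{j-1}}(\bar y)=\mu_j(u^1_j,\dotsc,u^k_j)\bigl(\aut A_{U_j}(\bar y)\bigr)\,.
\end{equation}
Colour each pair $i<j$ from $[0,n]$ by the map $\gamma\mapsto\mu_{i+1}(\gamma)\circ\mu_{i+2}(\mathbf 0)\circ\dotsb\circ\mu_j(\mathbf 0)$. Let $j_0<\dotsb<j_d$ be monochromatic with colour $\mu$. Keep the regions $U_{j_0},\dotsc,U_{j_d}$ and the coordinates $j_0+1,\dotsc,j_{d-1}+1$, and set all other coordinates to~$0$. The result is a cube of dimension $d$ in which \eqref{eq:uniform} holds with $\mu$ in place of every $\mu_j$. By Ramsey's theorem, there is a single $\mu$ for which such cubes exist in every dimension.

Extend $\mu$ to a morphism, let $m$ be large, and take $\alpha,\beta$ from Lemma~\ref{lemma:matrices}. Choose a cube as above of dimension $n=|\alpha|$. Let $s_1,\dotsc,s_m$ be its elements $y_u$ indexed by the rows of $\alpha$, and $t_1,\dotsc,t_m$ those indexed by the rows of $\beta$. All of them coincide on $U_n$ and outside $U_0$. By \eqref{eq:uniform} and Lemma~\ref{lemma:matrices}(3), corresponding subsequences of length $k$ therefore have the same type. Thus $(s_1,\dotsc,s_m)$ and $(t_1,\dotsc,t_m)$ have the same type, and an automorphism maps one to the other.

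The set $\{i\mid(x_j,s_i)\in R\}$ is given by the $j$-th column of $\alpha$, so every subset of $[1,m]$ has this form. By the automorphism, there are also $2^m$ different sets
\begin{equation*}
	T_x=\{i\mid (x,t_i)\in R\}\qquad(x\in A^p)\,.
\end{equation*}
Let $\aut B$ recognise $R$ and have the set of states $P$. For some $\ell\leq C\log m$, all $t_i$ coincide on $U_\ell$. They also coincide outside $U_0$, and they have at most two different restrictions to each $U_{j-1}\setminus U_j$. Hence $T_x$ is determined by the vector $\aut B_{U_\ell}(x,t_1)$, by two maps $P^b\to P^b$ for each $j\in[1,\ell]$, and by one accepting set. This leaves $2^{O(\ell+1)}=m^{O(1)}$ possibilities, a contradiction for large $m$.\qed
\end{proof}

\section{Indiscernible Sequences Can Be Turned into Combs}
\label{sec:comb}

Let $\tau$ be a type of $k$-tuples of members of $A^p$. A sequence in $A^p$ is a \emph{$\tau$-sequence} if all its subsequences of length $k$ have type $\tau$. In this section we put infinite $\tau$-sequences into a normal form.

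\begin{definition}
A sequence $c_1,c_2,\dotsc$ of labellings is a \emph{comb of width $b$} if there are regions $\nodes=U_0\supseteq U_1\supseteq\dotsb$ of width $b$ such that, for every $j\geq0$, the labellings $c_1,\dotsc,c_j$ are blank on $U_j$ and the labellings $c_{j+1},c_{j+2},\dotsc$ coincide outside $U_j$.
\end{definition}

\begin{theorem}
\label{thm:comb}
If there is an infinite $\tau$-sequence, then there is one which is a comb of some finite width.
\end{theorem}

\noindent Combs of words are known from the treatment of Ramsey quantifiers (cf.~\cite{Rub08}), and there it suffices to pass to a subsequence. For trees it does not, as the complete binary trees show. Instead, we make the sequence constant on as many subtrees as possible. If many subtrees resist, they form a cube.

\begin{lemma}
\label{lemma:freeze}
There is a $b\geq1$ with the following property. For every infinite $\tau$-sequence $c_1,\dotsc,c_j,a_0,a_1,\dotsc$ and every $h\in\Nat$ there are a set $W$ of at most $b$ nodes of depth $h$ and $a_1',a_2',\dotsc\in A^p$ such that
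\begin{enumerate}[(1)]
\item $c_1,\dotsc,c_j,a_1',a_2',\dotsc$ is a $\tau$-sequence,
\item all $a_i'$ coincide outside the cones of the nodes in $W$,
\item for every $i$ and every node $v$ there is an $i'$ with $a_i'(v)=a_{i'}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[1,k]$, let $R_s\subseteq(A^p)^{k-1}\times A^p$ contain $(\bar x,y)$ iff inserting $y$ into $\bar x$ at position $s$ gives a tuple of type $\tau$. By Theorem~\ref{thm:no_cubes}, there is an $n$ such that no $R_s$ has a cube of dimension $n$ and width $1$. We put $b=k^22^n$.

Let $\aut D$ recognise $A^p$ and let $\aut T$ recognise the tuples of type $\tau$. A \emph{parameter} is a possibly empty subsequence $\bar c$ of $c_1,\dotsc,c_j$ of length $k-\ell$, where $\ell\geq1$. Finitely many applications of Ramsey's theorem let us replace $a_0,a_1,\dotsc$ by an infinite subsequence with these properties:
\begin{enumerate}[(i)]
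\item All $a_i$ coincide on the nodes of depth less than $h$.
\item At each node of depth $h$, the state of $\aut D$ on $a_i$ does not depend on $i$.
\item For each node $v$ of depth $h$ and each parameter $\bar c$, the state of $\aut T$ at $v$ on $(\bar c,a_{i_1},\dotsc,a_{i_\ell})$, where $i_1\leq\dotsb\leq i_\ell$, depends only on which of these inequalities are strict.
\end{enumerate}
For $f\colon\{0,1\}^h\to\Nat$, let $a_f$ agree with $a_0$ at depths less than $h$, and with $a_{f(v)}$ on the cone of each $v\in\{0,1\}^h$. By (i) and (ii), $a_f\in A^p$. We say that $f_1,\dotsc,f_\ell$ have \emph{pattern} $r\in[1,\ell]$ at $v$ if
\begin{equation*}
	f_1(v)=\dotsb=f_r(v)<f_{r+1}(v)<\dotsb<f_\ell(v)\,.
\end{equation*}
Suppose they have some pattern at every node of depth $h$. By (i) and (iii), whether $(\bar c,a_{f_1},\dotsc,a_{f_\ell})$ has type $\tau$ depends only on $\bar c$ and these patterns.

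Call $W\subseteq\{0,1\}^h$ \emph{sufficient} if, for every parameter, pattern $1$ on $W$ together with pattern $\ell$ elsewhere gives type $\tau$. The set $\{0,1\}^h$ is sufficient. Choose an inclusion-minimal sufficient $W$, and let $a_i'=a_f$ for the map $f$ with value $i$ on $W$ and $0$ elsewhere. Then (1)--(3) hold. It remains to refute $|W|>b$.

Let $v\in W$. We fix pattern $1$ on $W\setminus\{v\}$ and pattern $\ell$ outside $W$, and vary the pattern at $v$. By minimality, there is a parameter $\bar c_v$ for which pattern $1$ at $v$ gives type $\tau$ while pattern $\ell$ does not. So there is an $r\in[2,\ell]$ such that pattern $r-1$ at $v$ gives type $\tau$ while pattern $r$ does not. If $|W|>b$, some set $W'\subseteq W$ of at least $2^n$ nodes shares the same pair $(\ell,r)$.

We choose cones $\nodes=U_0\supseteq\dotsb\supseteq U_n$ and nodes $v_1,\dotsc,v_n\in W'$ such that $U_e$ contains at least $2^{n-e}$ nodes of $W'$ and the cone of $v_e$ lies in $U_{e-1}\setminus U_e$. Given $U_{e-1}$, let $z$ be the longest common prefix of $W'\cap U_{e-1}$. The cones of $z0$ and $z1$ both meet $W'$. Let $U_e$ be one which contains at least half of $W'\cap U_{e-1}$, and take $v_e$ from the other.

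For $u\in\{0,1\}^n$, let $y_u=a_f$, where $f(v_e)=r+u_e$ for $e\in[1,n]$, and $f$ has value $r$ on the rest of $W$ and $0$ outside $W$. For $e\in[1,n]$, let
\begin{equation*}
	x_e=(\bar c_{v_e},a_{f_1},\dotsc,a_{f_{r-1}},a_{f_{r+1}},\dotsc,a_{f_\ell})\,,
\end{equation*}
where
\begin{equation*}
	f_s(v)=\begin{cases}
		0 & \text{if } v\notin W,\\
		s+1 & \text{if } v\in W \text{ and } s>r,\\
		s & \text{if } v\in W\setminus\{v_e\} \text{ and } s<r,\\
		r & \text{if } v=v_e \text{ and } s<r.
	\end{cases}
\end{equation*}
Insert $y_u$ into $x_e$ at position $k-\ell+r$. The resulting pattern is $\ell$ outside $W$ and $1$ on $W\setminus\{v_e\}$. At $v_e$, it is $r-1$ if $u_e=1$ and $r$ if $u_e=0$. Hence $(x_e,y_u)\in R_{k-\ell+r}$ iff $u_e=1$. We have found a cube of dimension $n$ and width $1$, contrary to the choice of $n$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:comb}]
Take $b$ from Lemma~\ref{lemma:freeze}. At stage $j$ we have a $\tau$-sequence $c_1,\dotsc,c_j,a_0,a_1,\dotsc$ and a region $U_j$ of width $b$ such that $c_1,\dotsc,c_j$ are blank on $U_j$ and all $a_i$ coincide outside $U_j$. At stage $0$, any infinite $\tau$-sequence will do.

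Put $c_{j+1}=a_0$. Let $h$ exceed the depths of the roots of $U_j$ and of all non-blank nodes of $c_{j+1}$. Apply the lemma to $c_1,\dotsc,c_{j+1},a_1,a_2,\dotsc$, and let $U_{j+1}$ be the union of the cones of the nodes in $W\cap U_j$. Then $c_1,\dotsc,c_{j+1}$ are blank on $U_{j+1}$. By (3), all $a_i'$ agree with $c_{j+1}$ outside $U_j$. The cones of the nodes in $W\setminus U_j$ are disjoint from $U_j$, so by (2) all $a_i'$ coincide outside $U_{j+1}$. This gives stage $j+1$.

In the resulting $\tau$-sequence, $c_{j+2}$ agrees with $c_{j+1}$ outside $U_j$ for every $j$. As the regions decrease, it is a comb.\qed
\end{proof}

\section{Shattered Combs Yield Large Cubes}

The last ingredient of Theorem~\ref{thm:main} does not involve homogeneity.

\begin{theorem}
\label{thm:cubes}
Let $Y$ and $R\subseteq X\times Y$ be recognisable, and let $c_1,c_2,\dotsc\in X$ be a comb of width $b$. If $R$ shatters all finite initial segments of this comb, then $R$ has cubes of width $b$ in every dimension.
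\end{theorem}

\noindent Let $U_0,U_1,\dotsc$ be the regions of the comb, and let $\aut D$ and $\aut B$ recognise $Y$ and $R$. The \emph{$j$-profile} of $y\in Y$ consists of
\begin{itemize}
\item the vector $\aut D_{U_j}(y)$,
\item the vector $\aut B_{U_j}(\Box,y)$, where $\Box$ denotes the blank labelling, and
\item the accepting set of $\aut B$ for the restriction of $(c_{j+1},y)$ to the complement of~$U_j$.
\end{itemize}
The number of $j$-profiles has an upper bound $N$ which does not depend on $j$.

\begin{lemma}
\label{lemma:splice}
Let $y,y'\in Y$ have the same $j$-profile. Let $y''$ agree with $y$ outside $U_j$ and with $y'$ on $U_j$. Then $y''\in Y$, and
\begin{enumerate}[(1)]
\item for $i\leq j$, we have $(c_i,y'')\in R$ iff $(c_i,y)\in R$,
\item for $i>j$, we have $(c_i,y'')\in R$ iff $(c_i,y')\in R$,
\item for $\ell\geq j$, the $\ell$-profiles of $y''$ and $y'$ are equal.
\end{enumerate}
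\end{lemma}

\begin{proof}
The first component of the profile gives $y''\in Y$. The second gives (1), since $c_i$ is blank on $U_j$ for $i\leq j$. The third gives (2), since $c_i$ agrees with $c_{j+1}$ outside $U_j$ for $i>j$. In (3), the first two components only depend on the restriction to $U_\ell\subseteq U_j$. For the third, note that $(c_{\ell+1},y'')$ and $(c_{\ell+1},y')$ agree on $U_j\setminus U_\ell$ and that their restrictions to the complement of $U_j$ have the same accepting set.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cubes}]
Given $n\geq1$, choose $L$ with $2^L>N^n$. For each $S\subseteq[1,nL]$ pick $z_S\in Y$ with $S=\{i\leq nL\mid(c_i,z_S)\in R\}$. There is a family $\mathcal S$ of at least $2^{nL}/N^n>2^{(n-1)L}$ sets such that, for each $e\in[1,n]$, all $z_S$ with $S\in\mathcal S$ have the same $eL$-profile.

The family $\mathcal S$ is too large for its members to agree on a whole block $[(e-1)L+1,eL]$. So this block contains an index $i_e$ for which there are $S(e,0),S(e,1)\in\mathcal S$ with $i_e\in S(e,1)\setminus S(e,0)$. For $u\in\{0,1\}^n$, let $y_u$ agree with $z_{S(e,u_e)}$ on $U_{(e-1)L}\setminus U_{eL}$ for each $e$, and with $z_{S(1,0)}$ on $U_{nL}$.

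Applying Lemma~\ref{lemma:splice} successively with $j=L,2L,\dotsc,nL$ shows that $y_u\in Y$ and that $(c_{i_e},y_u)\in R$ iff $u_e=1$. This is a cube with regions $U_0,U_L,\dotsc,U_{nL}$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Suppose that a definable $R\subseteq A^p\times A^q$ shatters arbitrarily long sequences. Subsequences of shattered sequences are shattered. By Ramsey's theorem, there is thus a type $\tau$ such that $R$ shatters $\tau$-sequences of every finite length.

Any two $\tau$-sequences of the same length $m\geq k$ are mapped to each other by an automorphism. Hence each of them is shattered and can be prolonged. In particular, there is an infinite $\tau$-sequence. By Theorem~\ref{thm:comb}, there is one which is a comb of some width $b$, and its finite initial segments are shattered as well. Theorem~\ref{thm:cubes} now gives cubes for $R$ of width $b$ in every dimension, which contradicts Theorem~\ref{thm:no_cubes}.\qed
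\end{proof}

\section{Dense Linear Orderings Vary Locally in One Subtree}

The converse of Theorem~\ref{thm:main} fails because of a property shared by all presentations of $(\Rat;<)$. An \emph{interval} is a set $\{z\mid x<z<x'\}$ with $x<x'$. The \emph{inner part} and the \emph{outer part} of a labelling at a node $v$ are its restrictions to the cone of $v$ and to the complement of this cone.

\begin{theorem}
\label{thm:dense}
Let $(L;<)\cong(\Rat;<)$, where $L$ and $<$ are recognisable. There is a constant $C$ such that for every interval $I$ and every $h\in\Nat$ there are an interval $J\subseteq I$ and a node $v$ of depth $h$ at which the elements of $J$ have at most $C$ different outer parts.
\end{theorem}

\noindent The proof uses Delhomm\'e's decomposition into boxes \cite{Del04} and the observation from \cite[Section~5]{Hus12} that Ramsey's theorem makes the order on a box lexicographic. A set is \emph{dense in} an interval if it meets all its subintervals. It is \emph{somewhere dense} if it is dense in some interval. If a finite union is somewhere dense, then so is one of its terms.

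\begin{proof}
A \emph{box} is a subset of $I$ obtained by fixing the labels at depths less than $h$ and letting the inner parts at the nodes $v$ of depth $h$ range independently over sets $X_v$. Classify the elements of $I$ by their labels at depths less than $h$ and by the states at depth $h$ in three runs: the one checking membership in $L$, and the two comparing with the endpoints of $I$. This partitions $I$ into finitely many boxes, so some box is somewhere dense. Among the somewhere dense boxes, choose one with the fewest factors $X_v$ of size greater than one.

We claim that it has only one such factor. Otherwise, write it as $X\times Y$, where $X=X_v$ is one such factor and $Y$ is the set of outer parts at $v$. By minimality, none of the \emph{lines} $\{x\}\times Y$ and $X\times\{y\}$ is somewhere dense. Starting from an interval $I_1$ in which the box is dense, we can thus choose points $(x_i,y_i)\in I_i$ of the box and intervals $I_{i+1}\subseteq I_i$ which avoid both lines through $(x_i,y_i)$.

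Put $z_{ij}=(x_i,y_j)$. Whether $z_{ij}<z_{i'j'}$ holds is determined by the state at $v$ for $(x_i,x_{i'})$ and the accepting set for $(y_j,y_{j'})$. By Ramsey's theorem, we may pass to a subsequence in which it depends only on how $i$ compares with $i'$ and $j$ with $j'$. There still is an interval $I'$ which contains $z_{22}$ and $z_{44}$ and avoids both lines through $z_{11}$. Reversing the order if necessary, assume $z_{22}<z_{44}$. Then also $z_{31}<z_{44}$ and $z_{13}<z_{44}$. If $z_{22}<z_{31}$, then $z_{31}\in I'$. Otherwise $z_{31}<z_{22}$, hence $z_{22}<z_{13}$, and so $z_{13}\in I'$. Both cases are impossible, which proves the claim.

Consequently, there are a node $v$ of depth $h$ and an outer part $y_\ast$ such that the elements with outer part $y_\ast$ are dense in some interval $J\subseteq I$. Let $y_-$ and $y_+$ be the outer parts of the endpoints of $J$. To an outer part $y$ we assign its accepting set in the automaton for $L$, together with the accepting sets of $(y_-,y)$, $(y,y_+)$, and $(y,y_\ast)$ in the automaton for $<$. The number of possible values has a bound $C$ which depends only on the two automata.

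Suppose that $(x,y)\in J$ and that $y'\neq y$ is assigned the same value as $y$. Then $(x,y')\in J$, so some element $(x',y_\ast)$ lies strictly between $(x,y)$ and $(x,y')$. But $(x,y)<(x',y_\ast)$ iff $(x,y')<(x',y_\ast)$, a contradiction. Hence at most $C$ outer parts occur in $J$.\qed
\end{proof}

\noindent The \emph{generic permutation} $(A;<_1,<_2)$ is the Fra\"iss\'e limit of the finite sets with two linear orders. Both orders have the type of $\Rat$, and every $<_1$-interval meets every $<_2$-interval. It does not have the independence property, since its definable relations are Boolean combinations of comparisons.

\begin{corollary}
\label{cor:permutation}
The generic permutation is not tree automatic, even with advice.
\end{corollary}

\begin{proof}
Suppose otherwise. Take $C$ from Theorem~\ref{thm:dense} for $<_1$, and let the automaton for $<_2$ have $n$ states. Choose a set $F$ of $Cn+2$ elements and an $h$ such that all of them are blank from depth $h$ on. Let $J$ and $v$ be given by the theorem. For $z\in J$, the set $\{x\in F\mid x<_2z\}$ is determined by the outer part of $z$ and the state at $v$ on $(\Box,z)$. So at most $Cn$ such sets occur. However, $J$ meets all $Cn+1$ intervals between $<_2$-consecutive elements of $F$.\qed
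\end{proof}

\section{Word Automaticity of Homogeneous Structures}

We now compare trees with words. Recall that word automatic structures are closed under finite disjoint unions and first-order interpretations with parameters (cf.~\cite{BGR11}). Moreover, $(\Rat;<)$ with a partition into $n$ dense colours is word automatic: take $\nodes$ in the infix order and colour by length modulo $n$.

\begin{proof}[of Theorem~\ref{thm:classes}]
(1) We use two published results. By a theorem of Shelah, every unstable theory has the independence property or the strict order property (cf.~\cite{Sim15}). By a theorem of Lachlan, every stable structure which is homogeneous in a finite relational signature is first-order interpretable in $(\Rat;<)$ (\cite{Lac87}, see also the account of Lachlan's class in \cite{BBM25}). Thus, in the absence of the strict order property, tree automaticity implies stability by Theorem~\ref{thm:main}. Stability implies word automaticity, which implies tree automaticity.

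(2) By Theorem~\ref{thm:main}, it suffices to show that each homogeneous directed graph is word automatic or has the independence property. As usual in this context, edge relations are irreflexive and asymmetric. Cherlin \cite{Che98} classified these graphs. In the notation of \cite[Section~2]{JLNW13}, each belongs to one of the following groups:
\begin{enumerate}[(a)]
\item the edgeless graphs $I_n$ with $n\leq\omega$; the graphs $C_3$, $\Rat$, $S(2)$, and $S(3)$; the products $T[I_n]$ and $I_n[T]$ for $T\in\{C_3,\Rat,S(2)\}$; the double covers $\widehat T$ for $T\in\{I_1,C_3,\Rat\}$;
\item the generic tournament $T^\omega$ and the graphs $T^\omega[I_n]$, $I_n[T^\omega]$, and $\widehat{T^\omega}$; the semigeneric graph; the generic $I_{n+1}$-free graphs;
\item the generic partial order $\mathcal P$ and its variant $\mathcal P(3)$;
\item the generic complete $n$-partite graphs for $2\leq n\leq\omega$; the generic graphs omitting a set of finite tournaments with at least three vertices each.
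\end{enumerate}
The graphs in (b) contain all finite tournaments, those in (c) all finite partial orders, and those in (d) all orientations of finite complete bipartite graphs. In each case the edge relation shatters arbitrarily long sequences.

The graphs in (a) are word automatic. For $n\in\{2,3\}$, the circular graph $S(n)$ is defined on $\Rat$ with $n$ dense colours. There is an edge from $x$ to $y$ iff either $x<y$ and the colours are equal, or $y<x$ and the colour of $y$ succeeds that of $x$ modulo $n$. The products are interpretable in the disjoint union of their factors, and $\widehat\Rat$ is interpretable in $(\Rat;<)$. The remaining cases are clear.\qed
\end{proof}

\noindent In general, trees present more homogeneous structures than words. For finite sets $x,y\subseteq\Rat$, let $d(x,y)$ be the maximum of the symmetric difference $x\mathbin\triangle y$, with $d(x,x)=-\infty$. If $d(x,y)\neq d(y,z)$, then $d(x,z)$ is the larger of these two values. Let $\struct U$ be the structure on the finite subsets of $\Rat$ with the single $4$-ary relation $d(x,y)\leq d(x',y')$.

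\begin{theorem}
\label{thm:ultrametric}
The structure $\struct U$ is homogeneous and tree automatic, but not word automatic.
\end{theorem}

\begin{proof}
Let $f$ be an isomorphism between non-empty finite substructures, with domain $F$. It induces an order-preserving bijection between two finite sets of rational distances. This bijection extends to an automorphism of $(\Rat;<)$, which acts as an automorphism of $\struct U$. After composing with the inverse, we may assume that $f$ preserves $d$.

Given $x\notin F$, choose $a\in F$ with $r=d(x,a)$ minimal and put $x'=f(a)\mathbin\triangle\{r\}$. No $a'\in F$ satisfies $d(a,a')=r$, since then $x$ and $a'$ would agree at $r$ and above, giving $d(x,a')<r$. Therefore
\begin{equation*}
	d(x,a')=\max\{r,d(a,a')\}=d\bigl(x',f(a')\bigr)\qquad\text{for all } a'\in F\,.
\end{equation*}
So $f$ extends to $x$, and going back and forth extends it to an automorphism.

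For a tree automatic presentation, identify $\Rat$ with $\nodes$ in the infix order, and finite sets with their characteristic functions. The relation of $\struct U$ is then definable in weak monadic second-order logic and hence recognised by a tree automaton (cf.~\cite{Tho97}).

Suppose that $\struct U$ has a word automatic presentation. Write $|x|$ for the length of the word representing $x$, and put $\|x\|=d(\emptyset,x)$. By pumping, there is a constant $c$ with the following two properties. If $-\infty<\|x\|<\|y\|$, then some $z$ with $|z|\leq\max\{|x|,|y|\}+c$ satisfies $\|x\|<\|z\|<\|y\|$. For all $x$ and $z$, there is an element $g(x,z)$ of length at most $\max\{|x|,|z|\}+c$ at distance $\|z\|$ from $x$.

Applying the first property in $n$ rounds gives a set $Z$ of $2^n$ non-empty sets with distinct values $\|z\|$ and lengths $O(n)$. For $z_1,\dotsc,z_n\in Z$ with $\|z_1\|>\dotsb>\|z_n\|$, put $y_0=\emptyset$ and $y_i=g(y_{i-1},z_i)$. Then $|y_n|=O(n)$ and $d(y_{i-1},y_n)=\|z_i\|$. So $y_n$ successively determines $z_1,y_1,z_2,\dotsc,z_n$. We obtain $\binom{2^n}{n}=2^{\Omega(n^2)}$ distinct words of length $O(n)$, which is impossible.\qed
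\end{proof}

\section{Conclusions}

Among the structures homogeneous in a finite relational signature, the word automatic ones form a proper subclass of the tree automatic ones, and these form a proper subclass of those without the independence property. The three classes coincide for directed graphs and for structures without the strict order property. Since tree automatic structures are closed under first-order interpretations, including quotients \cite{CL07}, Theorem~\ref{thm:main} also has consequences which do not mention automata. For instance, no homogeneous structure with the independence property is interpretable in the countable atomless Boolean algebra or in Skolem arithmetic.

We have not classified the tree automatic homogeneous structures with the strict order property. Theorem~\ref{thm:dense} restricts the ways in which their orderings can interact, and a classification would have to include the structure $\struct U$. It would be interesting to know whether a tree automatic homogeneous structure is word automatic as soon as it does not interpret $\struct U$, and whether isomorphism of tree automatic homogeneous structures is decidable.

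\end{document}
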